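\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title[Gaps between zeros of automorphic $L$-functions]{Gaps between zeros of automorphic $L$-functions of large degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $n\ge2$, we prove that there are cuspidal automorphic $L$-functions of degree $n$ over $\Q$, of arbitrarily large conductor, with no zero on a segment of the critical line whose length is $\frac{9}{10}(n-1)$ times the average spacing. No hypothesis is assumed. We also show that a single Hecke $L$-function of degree $n$, with no repeated factor, can have infinitely many gaps of nearly $n$ times the average spacing.
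\end{abstract}

\maketitle

\section{Introduction}

Let $\Pi$ be a unitary cuspidal automorphic representation of $\GL_n$ over $\Q$, and let $L(s,\Pi)$ be its standard $L$-function. The Riemann zeta-function is the simplest example. Gaps between the zeros of these functions are expected to be unbounded when measured against the average spacing, but the published lower bounds known to us are all less than $4$. This paper gives unconditional lower bounds that grow linearly with the degree $n$.

\subsection{Gaps between zeros of automorphic $L$-functions}

Let $q_\Pi$ be the conductor of $\Pi$, and write its gamma factor as $\prod_{j\le n}\Gamma_\R(s+\mu_j)$. If the $\mu_j$ stay bounded and $q_\Pi\to\infty$, the average spacing of the zeros at bounded height is $2\pi/\log q_\Pi$; see \cite[Theorem 5.8]{IK}. Let $\Lambda_n$ be the supremum of those $c$ for which there is such a sequence of representations of $\GL_n$, each having an interval of length $2\pi c/\log q_\Pi$, at bounded height, on which $L(\frac12+it,\Pi)\neq0$.

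\begin{theorem}\label{gap1}
For each $n\ge2$ there is a constant $C_n$ with the following property. Let $q>C_n$ be prime, and let $\omega$ be an even non-principal Dirichlet character modulo $q$. Then there are a cuspidal representation $\Pi$ of $\GL_n$ over $\Q$, with conductor $2^nq$, central character $\omega$ and $\max_j|\mu_j|\le C_n$, and a real number $t_0$ with $|t_0|\le 8\pi/\log q$, such that
\[
L(\tfrac12+it,\Pi)\ne0\qquad\text{for}\qquad |t-t_0|\le\frac{9}{10}(n-1)\frac{\pi}{\log q}.
\]
In particular, $\Lambda_n\ge\frac9{10}(n-1)$.
\end{theorem}

These $L$-functions have no critical zero within $\frac{9}{20}(n-10)$ average spacings of the central point. Under the Generalized Riemann Hypothesis, the interval in the theorem lies in a gap between consecutive nontrivial zeros.

Linear growth also occurs when the $L$-function is fixed and the height tends to infinity, provided that we allow products of distinct factors. For a Hecke character $\psi$ of a field of degree $n$, let $\gamma_1\le\gamma_2\le\cdots$ be the positive ordinates of all the nontrivial zeros of $L(s,\psi)$, and put
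\[
\lambda(\psi):=\limsup_{\nu\to\infty}\frac{\gamma_{\nu+1}-\gamma_\nu}{2\pi/(n\log\gamma_\nu)}.
\]

\begin{theorem}\label{gap2}
Let $n$ be a power of $2$ and let $0<c<1$. There is a quadratic Hecke character $\psi$ of a real abelian field of degree $n$ such that $L(s,\psi)$ is a product of $n$ distinct Dirichlet $L$-functions and $\lambda(\psi)\ge cn$.
\end{theorem}

\subsection{Previous results and conjectures}

Let $\Lambda$ be the upper limit of the normalized gaps between critical zeros of $\zeta(s)$. Montgomery \cite{Mo} conjectured that $\Lambda=\infty$, and the random matrix model likewise predicts that $\Lambda_n=\infty$ for each $n$. We prove neither statement, and we do not improve the known bounds for $\zeta(s)$. Theorem \ref{gap1} gives gaps of any prescribed size only because the degree is allowed to depend on that size.

Hall \cite{H1} introduced Wirtinger's inequality into this problem, and obtained $\Lambda>2.63$ by applying it to a product of two shifts of the zeta-function \cite{H3}. Bui and Milinovich \cite{BM} inserted an amplifier and reached $\Lambda>3.18$. On the Riemann Hypothesis, Durkan and Pearce-Crump \cite{DP} have recently shown that $\Lambda>3.638$, using the resonance method. Hall's method also gives $3.54$ in the family of Dirichlet $L$-functions \cite{Br}, $2.866$ for quadratic Dedekind zeta-functions \cite{BHT}, and $\sqrt3$ for $\GL_2$ $L$-functions \cite{BMM}. Theorem \ref{gap1} exceeds all of these constants once $n\ge6$.

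The obstacle to further progress has been the lack of high moments. Hall \cite{H2} and Steuding and Steuding \cite{SS} showed that conjectural moments of $\zeta(s)$ would yield larger, and ultimately unbounded, gaps. We prove a suitable moment formula of order $2(n-1)$ for a family on $\GL_n$, and show that it yields gaps of order $n$.

\section{Inequalities, periods, and a variance calculation}

Throughout, $k=n-1$, $q$ is a large prime, and $\LL:=\log q$. Implied constants may depend on $n$ and on the test function $f$ below, but not on $q$ or $\omega$.

\subsection{A Wirtinger type inequality}

\begin{lemma}\label{W}
Let $g$ be a complex-valued $C^1$ function on a compact interval $J$. Suppose that $g$ vanishes at both endpoints and somewhere in every closed subinterval of length $\eta$. Then
\[
\int_J|g(t)|^2\dd t\le\Big(\frac\eta\pi\Big)^2\int_J|g'(t)|^2\dd t.
\]
\end{lemma}

To see this, apply \cite[Theorem 257]{HLP} to the real and imaginary parts of $g$ on each component of the set where $g\ne0$.

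\subsection{A family of cusp forms and their periods}\label{family}

Let $G=\GL_n$, and embed $H=\GL_k$ in $G$ by $h\mapsto\mathrm{diag}(h,1)$. Let $N$ be the upper triangular unipotent subgroup of $H$, let $Z\subset G(\R)$ be the positive scalars, and let $R$ be the right regular representation on $L^2(G(\Q)Z\backslash G(\A))$.

Fix a unitary supercuspidal representation $\tau$ of $G(\Q_2)$ of depth zero. Its conductor is $2^n$, and its central character is trivial on $\Z_2^\times$. We use its Kirillov model \cite{GK}. This consists of the smooth functions on $H(\Q_2)$ that transform on the left by an unramified non-degenerate character of $N(\Q_2)$ and have compact support modulo $N(\Q_2)$. The group $H(\Q_2)$ acts by right translation, and the $L^2$ inner product is $G(\Q_2)$-invariant \cite{Be}. Let $W_0$ be a right $H(\Z_2)$-invariant unit vector supported on $N(\Q_2)H(\Z_2)$.

Let $K_0(q)\subset G(\Z_q)$ consist of the matrices whose last row is congruent to $(0,\ldots,0,*)$ modulo $q$. Define $m=\prod_pm_p$ by
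\[
m_2(g)=\langle W_0,\tau(g)W_0\rangle\mathbf 1_{|\det g|_2=1},\qquad m_q(g)=\omega(g_{nn})\mathbf 1_{K_0(q)}(g),
\]
and $m_p=\mathbf 1_{G(\Z_p)}$ for $p\nmid2q$. Then $m$ is compactly supported and positive definite, and $|m|\le1$. Since $m_2$ is a supercusp form, the positive operator $R(m)$ has its image in the cuspidal subspace. Diagonalizing it on each cuspidal representation, we obtain an orthogonal family $\mathcal B$ of cusp forms, each lying in an irreducible $\Pi$, such that
\[
R(m)=\sum_{\phi\in\mathcal B}\langle\,\cdot\,,\phi\rangle\phi.
\]

Every $\phi\in\mathcal B$ is right $H(\widehat\Z)$-invariant. If $\Pi$ meets $\mathcal B$, then $\Pi_2$ is an unramified twist of $\tau$, and $\Pi_p$ is unramified for $p\nmid 2q$. Its central character is the idele class character attached to $\omega$. Hence $\Pi_q$ is ramified, and by \cite{JPS1} it has conductor exactly $q$. Thus $q_\Pi=2^nq$.

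For $f\in C_c^\infty(G(\R)/Z)$, put $\phi_f=R(f)\phi$ and $f^\sharp=f*f^*$, where $f^*(g)=\overline{f(g^{-1})}$. The kernel of $R(f^\sharp\otimes m)$, at points $g,g'\in G(\R)$, is
\begin{equation}\label{kernel}
K(g,g'):=\sum_{\phi\in\mathcal B}\phi_f(g)\overline{\phi_f(g')}=\sum_{\gamma\in G(\Q)}f^\sharp(g^{-1}\gamma g')\,m(\gamma).
\end{equation}
Except in Lemma \ref{ker}, we take $f$ to be $O(n)$-invariant on both sides.

Write $h\in H(\R)$ as $ua\kappa$, with $u\in N(\R)$, $a=\mathrm{diag}(a_1,\ldots,a_k)$ positive, and $\kappa\in O(k)$. Put $\delta(a)=\prod_{i<j}a_i/a_j$. Let $E(h,\alpha)$ be the Eisenstein series on $X:=H(\Z)\backslash H(\R)$ formed from $\delta(a)^{1/2}\prod_ia_i^{\alpha_i}$. It is holomorphic near $(i\R)^k$, and adding $s$ to every $\alpha_j$ multiplies it by $|\det h|^s$. For $\alpha\in(i\R)^k$, define
\[
P_\phi(\alpha):=\int_X\phi_f(h)E(h,\alpha)\dd h.
\]

If $\phi\in\Pi$, then $P_\phi(\alpha)$ is the value at $s=\frac12$ of a Rankin--Selberg integral for $\GL_n\times\GL_{n-1}$. That integral unfolds to local Whittaker integrals, and it equals the completion of $\prod_jL(s+\alpha_j,\Pi)$ times an entire function of $s$; see \cite{JPS2,Ja}. The gamma factor of $\Pi$ has no pole on the critical line, because $\operatorname{Re}\mu_j>-\frac12$. Therefore
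\begin{equation}\label{vanish}
L(\tfrac12+\alpha_j,\Pi)=0\ \text{ for some }j\qquad\Longrightarrow\qquad P_\phi(\alpha)=0.
\end{equation}

\subsection{Reduction of Theorem \ref{gap1} to a mean value estimate}\label{red}

Set
\[
\beta=\frac9{10},\qquad\eta=\frac{2\pi\beta}{\LL},\qquad \eta_j=\Big(j-\frac{k+1}2\Big)\eta\quad(1\le j\le k),
\]
and define
\[
F_\phi(t):=q^{ikt/2}P_\phi(it+i\eta_1,\ldots,it+i\eta_k).
\]

\begin{theorem}\label{mean}
There is a constant $c(f)$, which is positive if $f\ge0$ and $f\ne0$, such that for real $t\ll\LL^{-1}$ and real $u,v\ll1$,
\[
\sum_{\phi\in\mathcal B}\Big|uF_\phi(t)+\frac v\LL F_\phi'(t)\Big|^2=c(f)(u^2c_0+v^2c_1)\LL^k+O(\LL^{k-1}\log\LL),
\]
where
\[
c_\ell=\int_{[0,1]^k}\Big(x_1+\cdots+x_k-\frac k2\Big)^{2\ell}\prod_{i<j}\big|e^{2\pi i\beta x_i}-e^{2\pi i\beta x_j}\big|^2\dd x.
\]
\end{theorem}

We show that Theorem \ref{gap1} follows from this and the inequality
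\begin{equation}\label{crit}
\frac1{64}+\frac{4\beta^2c_1}{c_0}<1.
\end{equation}
Fix a nonzero $f\ge0$. Let $J=[-4\eta,4\eta]$, let $w(t)=\cos(\pi t/8\eta)$, and put $\mathcal M=4\eta\,c(f)c_0\LL^k$. Theorem \ref{mean} gives
\begin{align}
\sum_{\phi\in\mathcal B}\int_J|wF_\phi|^2\dd t&=(1+o(1))\mathcal M,\label{m0}\\
\Big(\frac\eta\pi\Big)^2\sum_{\phi\in\mathcal B}\int_J|(wF_\phi)'|^2\dd t&=\Big(\frac1{64}+\frac{4\beta^2c_1}{c_0}+o(1)\Big)\mathcal M.\label{m1}
\end{align}

Let $\nu_\phi$ be the Casimir eigenvalue of the representation containing $\phi$. Applying the Casimir operator to $f$ multiplies $F_\phi$ by $\nu_\phi$. Theorem \ref{mean} for this new test function shows that
\[
\sum_{\phi\in\mathcal B}|\nu_\phi|^2\int_J|wF_\phi|^2\dd t\ll\mathcal M.
\]
So the terms with $|\nu_\phi|>C$ contribute $O(\mathcal M/C^2)$ to \eqref{m0}. If $C$ is a large constant and $q$ is large, then \eqref{crit}, \eqref{m0} and \eqref{m1} produce a $\phi$ with $|\nu_\phi|\le C$ for which $wF_\phi$ violates the inequality of Lemma \ref{W}.

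Let $\Pi$ contain this $\phi$. Since $\phi_f\neq0$, the unitary representation $\Pi_\infty$ is spherical. Its Casimir eigenvalue is bounded, so its parameters $\mu_j$ are bounded. By Lemma \ref{W}, $F_\phi$ has no zero on some interval $[t_0-\eta/2,t_0+\eta/2]\subset J$. By \eqref{vanish}, $L(\frac12+it,\Pi)$ has no zero on any of the translates of this interval by $\eta_1,\ldots,\eta_k$. These translates cover $[t_0-k\eta/2,t_0+k\eta/2]$, and $|t_0|\le4\eta<8\pi/\LL$. This is the assertion of Theorem \ref{gap1}.

\subsection{The variance calculation}\label{var}

We prove \eqref{crit} for every $k$. Put $\vartheta=\pi\beta$ and $\theta_i=2\pi\beta(x_i-\frac12)$. Then $4\beta^2c_1/c_0=V/\pi^2$, where $V$ is the mean of $(\theta_1+\cdots+\theta_k)^2$ for the probability density on $[-\vartheta,\vartheta]^k$ proportional to $\prod_{i<j}|e^{i\theta_i}-e^{i\theta_j}|^2$. By symmetry, $V$ is the variance of $\sum_i\theta_i$.

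This density is determinantal. Its kernel is the orthogonal projection $P$ of $L^2[-\vartheta,\vartheta]$ onto the span of $1,e^{i\theta},\ldots,e^{i(k-1)\theta}$. For a bounded function $g$, acting by multiplication, put $T_g=(1-P)gP$. The variance formula for a determinantal process gives
\begin{equation}\label{HS}
V=\operatorname{tr}(P\theta^2P)-\operatorname{tr}(P\theta P\theta P)=\|T_\theta\|_{\mathrm{HS}}^2\le\|T_\theta\|\,\|T_\theta\|_{\mathrm{tr}}\le\vartheta\,\|T_\theta\|_{\mathrm{tr}}.
\end{equation}

Let $y=\tan(\theta/2)$ and $Y=\tan(\vartheta/2)>1$. The range of $P$ consists of the functions $(1-iy)^{1-k}p(y)$, where $p$ is a polynomial of degree less than $k$. Division with remainder shows that $T_{1/(y\pm ib)}$ has rank at most one for $b\ge 1$. Its trace norm therefore equals its operator norm. This is at most $\sup_{|y|\le Y}|(y\pm ib)^{-1}-z|$ for any constant $z$, since $T_1=0$. For $|y|\le Y$ we have
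\[
\Big|\frac1{y\pm ib}\pm\frac i{2b}\Big|=\frac1{2b},\qquad\text{and}\qquad
\Big|\frac1{y\pm ib}\pm\frac{ib}{Y^2+b^2}\Big|\le\frac Y{Y^2+b^2}\quad\text{if }b\ge Y.
\]
The second bound is equivalent to $(b^2-Y^2)(Y^2-y^2)\ge0$. Since
\[
\theta=2\arctan y=\int_1^\infty\Big(\frac1{y+ib}+\frac1{y-ib}\Big)\dd b,
\]
it follows that
\[
\|T_\theta\|_{\mathrm{tr}}\le\int_1^Y\frac{\mathrm db}b+\int_Y^\infty\frac{2Y\dd b}{Y^2+b^2}=\log Y+\frac\pi2.
\]
Finally $Y=\tan(9\pi/20)<6.32$, so $\log Y+\pi/2<3.415$. By \eqref{HS},
\[
\frac{4\beta^2c_1}{c_0}=\frac V{\pi^2}<\frac{0.9\times3.415}{\pi}<0.98.
\]
This proves \eqref{crit}.

\subsection{Proof of Theorem \ref{gap2}}

Let $r$ be large in terms of $n$ and $c$, and fix $r$ primes congruent to $1$ modulo $4$. The real primitive characters whose conductors divide their product form a group $\mathcal V\cong(\Z/2\Z)^r$, and all of them are even.

Let $T$ be large and put $\Delta=2\pi c/\log T$. For $\chi\in\mathcal V$, the zero-counting formula shows that the $t\in[T,2T]$ for which $[t,t+\Delta]$ contains an ordinate of $L(s,\chi)$ have measure at most $(c+o(1))T$. We average over $\chi$. This gives a $t\in[T,2T]$ for which the set $\mathcal A_0$ of non-principal $\chi$ with no ordinate in $[t,t+\Delta]$ has density $\rho_0\ge(1-c)/2$ in $\mathcal V$.

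We now use the argument of Szemer\'edi's cube lemma \cite{Sz}. Suppose that $\mathcal A_i\subset\mathcal A_0$ has density $\rho_i$ and is a union of cosets of a subgroup $\mathcal W_i$ of order $2^i$. Since $\sum_\chi|\mathcal A_i\cap\chi\mathcal A_i|=|\mathcal A_i|^2$, there is a $\chi\notin\mathcal W_i$ for which $\mathcal A_{i+1}=\mathcal A_i\cap\chi\mathcal A_i$ has density at least $\rho_i^2-2^{i-r}\ge\rho_i^2/2$. This set is a union of cosets of $\langle\mathcal W_i,\chi\rangle$. After $\log_2n$ steps we find a coset $\chi_0\mathcal W\subset\mathcal A_0$ with $|\mathcal W|=n$. Here $\chi_0\notin\mathcal W$, because $\mathcal A_0$ omits the principal character.

The group $\mathcal V$ has finitely many cosets of subgroups, so one of them occurs for arbitrarily large $T$. Let $\mathcal K$ be the field corresponding to its subgroup $\mathcal W$, and let $\psi$ be the quadratic character $\chi_0\circ\mathrm N_{\mathcal K/\Q}$. Then $L(s,\psi)=\prod_{\chi\in\chi_0\mathcal W}L(s,\chi)$ has no ordinate in $[t,t+\Delta]$ for each of those $T$. Hence $\lambda(\psi)\ge cn$. \qed

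\subsection{Remarks}

We indicate which parts of the proof of Theorem \ref{gap1} come from earlier work.

\begin{enumerate}
\item[(I)] Applying Wirtinger's inequality to a product of shifts is Hall's idea \cite{H3}, and the role of $q^{ikt/2}$ is that of the linear phase in \cite{BM}. Here we take $n-1$ shifts, separated by slightly less than the average spacing. The gain is linear because the variance in \textsection\ref{var} is bounded independently of $n$.

\item[(II)] Computing moments from the periods of the kernel \eqref{kernel} is the method of the relative trace formula; see \cite{RR} for $n=2$ and \cite{Y} for general $n$. Periods were also used for moments in higher rank in \cite{Bl,Jana}. The supercuspidal component is the familiar device from the simple trace formula of Deligne and Kazhdan. In our setting Lemma \ref{ker} reduces the main term to the trivial orbit, and no exponential sums appear.

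\item[(III)] The integral in Lemma \ref{main} has the form predicted by characteristic polynomials of random unitary matrices \cite{KS}. The period supplies only $n-1$ shifts, which is why the method does not reach $\Lambda_n=\infty$.
\end{enumerate}

\section{A shifted mean value result}

Put $\xi(h)=-\LL^{-1}\log|\det h|$. For a polynomial $Q$, define
\[
I(\alpha,Q):=\sum_{\phi\in\mathcal B}\bigg|\int_X\phi_f(h)E(h,\alpha)Q(\xi(h))\dd h\bigg|^2.
\]

\begin{lemma}\label{main}
There is a constant $c(f)$, which is positive if $f\ge0$ and $f\ne0$, such that
\[
I(\alpha,Q)=c(f)\LL^k\int_{[0,1]^k}\big|\det(q^{-x_i\alpha_j})_{i,j}\big|^2\,|Q(x_1+\cdots+x_k)|^2\dd x+O(\LL^{k-1}\log\LL).
\]
This holds uniformly for $\alpha\in(i\R)^k$ with $\alpha_j\ll\LL^{-1}$, and for complex polynomials $Q$ of degree at most one with bounded coefficients.
\end{lemma}

The proof is in \textsection\ref{last}. To deduce Theorem \ref{mean}, note that
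\[
F_\phi(t)=\int_X\phi_f(h)E(h,i\eta_1,\ldots,i\eta_k)\,q^{-it(\xi(h)-k/2)}\dd h.
\]
The sum in that theorem is therefore $I(\alpha,Q)$ with $\alpha_j=it+i\eta_j$ and $Q(\xi)=u-iv(\xi-k/2)$. For real $\xi$ we have $|Q(\xi)|^2=u^2+v^2(\xi-k/2)^2$. Since $\eta\LL=2\pi\beta$, Vandermonde's formula gives
\[
\big|\det(q^{-x_i\alpha_j})\big|=\prod_{i<j}\big|e^{2\pi i\beta x_i}-e^{2\pi i\beta x_j}\big|.
\]
Theorem \ref{mean} follows.

\section{Three auxiliary lemmas}

Let $\mathfrak S$ be the Siegel set of all $h=ua\kappa$ with $|u_{ij}|\le\frac12$ for $i<j$ and $a_i\ge\frac{\sqrt3}2a_{i+1}$. It contains a fundamental domain for $X$, and Haar measure is $\delta(a)^{-1}\dd u\dd^\times a\dd\kappa$. Every $h\in\mathfrak S$ can be written as $ag_0$, with $g_0$ in a fixed compact set.

\begin{lemma}\label{eis}
For $h\in\mathfrak S$ and $\alpha$ in a compact subset of $(i\R)^k$,
\[
E(h,\alpha)=\delta(a)^{1/2}\bigg(\sum_{\sigma\in S_k}c_\sigma(\alpha)\prod_{i}a_i^{\alpha_{\sigma(i)}}+O\Big(\max_{i<k}\frac{a_{i+1}}{a_i}\Big)\bigg),
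\]
where $|c_\sigma(\alpha)|=1$ and $c_\sigma(\alpha)=\operatorname{sgn}(\sigma)+O(|\alpha|)$. In particular, $E(h,\alpha)\ll\delta(a)^{1/2}$.
\end{lemma}

\begin{proof}
Let $\zeta^*$ be the completed zeta-function and put $z(s)=\zeta^*(s)/\zeta^*(1+s)$. Then $|z(s)|=1$ on the imaginary axis, and $z(0)=-1$. We take $c_\sigma(\alpha)$ to be the product of $z(\alpha_{\sigma(j)}-\alpha_{\sigma(i)})$ over the pairs $i<j$ with $\sigma(i)>\sigma(j)$.

For $k=1$ the formula is exact, and we use induction on $k$. Choose $l$ to maximize $\varrho=a_l/a_{l+1}$. Let $E_l$ be the constant term of $E$ along the standard parabolic subgroup of type $(l,k-l)$. Uniform moderate growth bounds the right derivatives of $E$ by a power of $\varrho$ that does not depend on their order. Approximation by the constant term \cite[I.2.10]{MW} then gives $E-E_l\ll\varrho^{-1}$, locally uniformly in $\alpha$.

Let $h_1,h_2$ be the two diagonal blocks of $ua$, and let $\delta_l(a)=\prod_{i\le l<j}a_i/a_j$. The constant term formula \cite[II.1.7]{MW} reads
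\[
E_l(h,\alpha)=\delta_l(a)^{1/2}\sum_{\substack{S\subset\{1,\ldots,k\}\\|S|=l}}\bigg(\prod_{\substack{i<j\\ i\notin S,\ j\in S}}z(\alpha_i-\alpha_j)\bigg)E(h_1,\alpha_S)E(h_2,\alpha_{S^c}).
\]
The blocks lie in the Siegel sets of $\GL_l$ and $\GL_{k-l}$. Inserting the induction hypothesis gives the lemma, since $\delta(a)\gg1$.
\end{proof}

\begin{lemma}\label{ker}
Let $f$ range over a bounded subset of $C_c^\infty(G(\R)/Z)$. Let $h,h'\in\mathfrak S$ have diagonal parts $a,a'$, and put $M=\max(1,a_1,1/(qa_k))$.
\begin{enumerate}
\item[(i)] We have $K(h,h')=0$ unless $a_i'\asymp a_i$ for all $i$.
\item[(ii)] If $a_1$ and $1/(qa_k)$ are sufficiently small, then every $\gamma$ contributing to \eqref{kernel} is block diagonal of type $(k,1)$.
\item[(iii)] We have $K(h,h')\ll\delta(a)M^{-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $B$ so that $m_2$ is bi-invariant under the principal congruence subgroup of level $2^B$, and so that $2^Bg^{\pm1}$ is integral on its support. Suppose that
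\[
\gamma=\begin{pmatrix}A&b\\c&d\end{pmatrix}
\]
contributes to $K(h,h')$. Then $2^B\gamma^{\pm1}$ is integral, and $c\in2^{-B}q\Z^k$. The lower right entries of $\gamma$ and $\gamma^{-1}$ are $q$-adic units, so both are at least $2^{-B}$ in absolute value.

For some $y>0$, the matrix $yh^{-1}\gamma h'$ and its inverse are bounded. Their lower right entries show that $y\asymp1$. Thus $h^{-1}\gamma h'$ and its inverse are bounded, and so
\begin{equation}\label{box}
A_{ij}\ll a_i/a_j',\qquad b_i\ll a_i,\qquad c_j\ll1/a_j',\qquad d\ll1.
\end{equation}
Since $2^B\Z^n\subset\gamma\Z^n\subset2^{-B}\Z^n$, the lattices $h^{-1}\Z^n$ and $h'^{-1}\Z^n$ have comparable successive minima. Hence the lists $(a_1,\ldots,a_k,1)$ and $(a_1',\ldots,a_k',1)$ agree up to order and bounded factors. Removing the common entry $1$ gives (i), because $a$ and $a'$ are decreasing up to bounded factors. Under the assumptions of (ii), \eqref{box} now forces $b=0$ and $c=0$.

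For (iii), let $\Phi_f(g)=(\phi_f(g))_{\phi\in\mathcal B}$, so that $\|\Phi_f(g)\|^2=K(g,g)$ in the norm of $\ell^2(\mathcal B)$. Counting the solutions of \eqref{box} with $a'=a$ gives
\begin{equation}\label{crude}
\|\Phi_f(a)\|^2\ll\prod_{i,j}\Big(1+\frac{a_i}{a_j}\Big)\prod_i(1+a_i)\Big(1+\frac1{qa_i}\Big)\ll\delta(a)M^{2k}.
\end{equation}
Right translation of $\Phi_f$ by a bounded element, or right differentiation, replaces $f$ by a member of another bounded set. So \eqref{crude} also holds for $\Phi_f(ag)$ and its derivatives when $g$ lies in a compact set.

Suppose that $M>1$. We improve \eqref{crude} by using cuspidality. Put $a_n=1$, and choose $S\subset\{1,\ldots,n\}$ as follows.
\begin{itemize}
\item If $M=a_1$, there is an $l$ with $1\le l\le k$ and $\max(a_{l+1},1)\le M^{-1/k}a_l$. Take $S=\{1,\ldots,l\}$.
\item If $M=1/(qa_k)$, put $a_0=1/q$. There is an $l$ with $0\le l<k$ and $a_{l+1}\le M^{-1/k}\min(a_l,1/q)$. Take $S=\{1,\ldots,l\}\cup\{n\}$.
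\end{itemize}
Let $U$ range over the real matrices supported on $S\times S^c$. The matrices $1+U$ form the unipotent radical of a maximal parabolic subgroup. Write $h=ag_0$, and consider
\[
U\longmapsto\Phi_f\big(a(1+U)g_0\big).
\]
By the level of the forms in $\mathcal B$, this function has period $2^Ba_j/a_i$ in $U_{ij}$ when $i\ne n$, and period $2^Bqa_j$ in $U_{nj}$. In both cases our choice of $S$ makes every period $O(M^{-1/k})$. The function has mean zero by cuspidality, and all its derivatives are periodic with mean zero.

Applying the mean value inequality $\ell$ times, we bound the function by $O(M^{-\ell/k})$ times the maximum of its derivatives of order $\ell$. With $\ell$ large, \eqref{crude} gives $\|\Phi_f(h)\|^2\ll\delta(a)M^{-1}$. For $M=1$ this bound is \eqref{crude} itself. Part (iii) follows from (i) and Cauchy's inequality.
\end{proof}

\begin{lemma}\label{two}
For $g\in H(\Q_2)$, we have $\langle W_0,\tau(g)W_0\rangle=0$ unless $|\det g|_2=1$. The restriction of $m_2$ to $H(\Q_2)$ is a spherical Hecke operator. At a Satake parameter $s=(s_1,\ldots,s_k)$ with $|s_i|=1$, its eigenvalue is a positive constant times
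\[
\prod_{i\ne j}\Big(1-\frac{s_i}{2s_j}\Big).
\]
\end{lemma}

\begin{proof}
The first two assertions follow from the support and invariance of $W_0$. Let $\mu$ be the probability measure on the torus proportional to $\prod_{i\ne j}(1-s_i/s_j)\dd^\times s$. By Shintani's formula \cite{Sh} and the orthogonality of Schur polynomials, the Whittaker transform maps the right $H(\Z_2)$-invariant vectors of the Kirillov model isometrically into $L^2(\mu)$. It sends $W_0$ to a constant, and it turns Hecke operators into multiplication by their Satake transforms. So the restriction of $m_2$ is the integral of the spherical functions against $\mu$.

By spherical inversion, its eigenvalue is the density of $\mu$ with respect to the Plancherel measure. That measure is a positive constant times $\prod_{i\ne j}(1-s_i/2s_j)^{-1}\dd\mu$, by Macdonald's formula \cite{Ma}.
\end{proof}

\section{Proof of Lemma \ref{main}}\label{last}

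\subsection{Reduction to the trivial orbit}

Write $E(h)=E(h,\alpha)$. The bounds $\|\Phi_f(h)\|\ll\delta(a)^{1/2}M^{-1/2}$ and $E(h)\ll\delta(a)^{1/2}$ justify taking the sum over $\phi$ inside the integrals. Thus
\begin{equation}\label{double}
I(\alpha,Q)=\int_X\int_XK(h,h')E(h)Q(\xi(h))\overline{E(h')Q(\xi(h'))}\dd h'\dd h.
\end{equation}
We take $h$ and $h'$ in $\mathfrak S$ and put $a_i=q^{-x_i}$. Then
\[
\xi(h)=x_1+\cdots+x_k,\qquad \mathrm d^\times a=\LL^k\dd x,\qquad M=q^{\max(0,-x_1,x_k-1)},
\]
and $x_i\le x_{i+1}+O(\LL^{-1})$.

The $h'$ with $a'\asymp a$ have measure $O(\delta(a)^{-1})$. Lemmas \ref{eis} and \ref{ker} therefore give
\begin{equation}\label{triv}
|E(h)|\int_X|K(h,h')E(h')|\dd h'\ll\delta(a)M^{-1}.
\end{equation}
On the support of $K$ we have $\xi(h')=\xi(h)+O(\LL^{-1})$. By \eqref{triv}, we may replace $Q(\xi(h'))$ by $Q(\xi(h))$ in \eqref{double} with an error $O(\LL^{k-1})$.

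Let $\varepsilon=\LL^{-1}\log\LL$, and let $D$ be the region
\[
x_1\ge\varepsilon,\qquad x_{i+1}-x_i\ge\varepsilon\quad(1\le i<k),\qquad x_k\le1-\varepsilon.
\]
By \eqref{triv}, the $h\in\mathfrak S$ with $x\notin D$ contribute
\[
\ll\LL^k\int_{\substack{x\notin D\\x_i\le x_{i+1}+O(1/\LL)}}(1+|x|)^2q^{-\max(0,-x_1,x_k-1)}\dd x\ll\varepsilon\LL^k.
\]

Now let $x\in D$. Then $a_1\le\LL^{-1}$ and $1/(qa_k)\le\LL^{-1}$. By Lemma \ref{ker}(ii), only matrices $\gamma=d\,\mathrm{diag}(A,1)$ with $A\in H(\Q)$ contribute. If $m(\gamma)\ne0$, then $d$ is a unit at every odd prime. Also $|\det\gamma|_2=1$, and $|\det A|_2=1$ by Lemma \ref{two}. Hence $d=\pm1$. Both $f^\sharp$ and $m$ are invariant under $-1$, because $\omega$ is even, and so
\begin{equation}\label{orbit}
K(h,h')=2\sum_{A\in H(\Q)}f^\sharp(h^{-1}Ah')\,m(A).
\end{equation}

\subsection{Evaluation of the main term}

Identify $X$ with $H(\Q)\backslash H(\A)/H(\widehat\Z)$. For $x\in D$, unfolding \eqref{orbit} gives
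\[
\int_XK(h,h')\overline{E(h')}\dd h'=2\int_{H(\A)}(f^\sharp\otimes m)(g)\overline{E(hg)}\dd g=2\,e(\alpha)\overline{E(h)}.
\]
Here $e(\alpha)$ is a product of local spherical eigenvalues. At every odd prime, including $q$, the restriction of $m_p$ to $H(\Q_p)$ is the characteristic function of $H(\Z_p)$. So only the places $2$ and $\infty$ contribute. It follows that $e(\alpha)$ is a smooth function independent of $q$ and $\omega$, and $e(\alpha)=e(0)+O(\LL^{-1})$.

The $2$-adic factor of $e(0)$ is positive by Lemma \ref{two}. The archimedean factor is the integral over $H(\R)$ of $f^\sharp$ against the spherical function with parameter $0$, which is a positive function. If $f\ge0$ and $f\ne0$, then $f^\sharp\ge0$ and $f^\sharp(1)>0$, so $e(0)>0$.

For $x\in D$ we have $a_{i+1}/a_i\le\LL^{-1}$, and Lemma \ref{eis} gives
\[
|E(h)|^2=\delta(a)\Big(\big|\det(q^{-x_i\alpha_j})\big|^2+O(\LL^{-1})\Big).
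\]
By reduction theory, two points of this part of $\mathfrak S$ are $H(\Z)$-equivalent only under upper triangular matrices. Integration over $u$ and $\kappa$ thus contributes a constant $c_H>0$, and we obtain
\[
I(\alpha,Q)=2c_He(0)\LL^k\int_D\big|\det(q^{-x_i\alpha_j})\big|^2\,|Q(x_1+\cdots+x_k)|^2\dd x+O(\varepsilon\LL^k).
\]
The integrand is bounded and symmetric, and $D$ fills the simplex $0\le x_1\le\cdots\le x_k\le1$ up to measure $O(\varepsilon)$. This proves Lemma \ref{main} with $c(f)=2c_He(0)/k!$, and completes the proof of Theorem \ref{gap1}. \qed

\end{document}
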